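\documentclass[a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\To}{\Rightarrow}
\newcommand{\M}{\mathsf M}
\newcommand{\F}{\mathsf F}
\newcommand{\CC}{\mathbb C}
\newcommand{\id}{\mathsf{id}}
\newcommand{\inn}{\mathsf{in}}
\newcommand{\outt}{\mathsf{out}}
\newcommand{\fold}{\mathsf{fold}}
\newcommand{\unfold}{\mathsf{unfold}}
\newcommand{\case}{\mathsf{case}}
\newcommand{\abort}{\mathsf{abort}}
\newcommand{\pack}{\mathsf{pack}}

\title{The Yoneda Elimination of Quantifiers, without Rewriting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
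\maketitle

\begin{abstract}
Pistone and Tranchini assigned to each type of System F a characteristic in $\{0,1,\infty\}$. Using a rewriting system on trees, they proved that every type of finite characteristic is isomorphic to a quantifier-free type, which needs no fixpoints when the characteristic is $0$. We prove this by a direct induction on types, whose invariant is the sign of variable occurrences. We then deduce from dinaturality and $\beta$-normalization that the two resulting fragments of System F are equivalent to monomorphic calculi. In characteristic $0$ one obtains the free bicartesian closed category. In characteristic $1$, as in the original argument, monomorphic programs are compared under the $\varepsilon$-theory; we do not show that this coincides with $\beta\eta$-equivalence.
\end{abstract}

\section{Introduction}

Under parametricity, a quantifier can often be traded for a datatype. The Yoneda lemma identifies $\forall X.(A\To X)\To X$ with $A$, and its version for initial algebras \cite{Uus} identifies $\forall X.(T\To X)\To B$ with $B[\mu X.T/X]$ when $X$ is positive in $T$ and $B$. Such isomorphisms allow one to count the programs of a polymorphic type and to compare them by monomorphic means.

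Pistone and Tranchini \cite{PT} found a condition, readable on the syntax of a type, under which \emph{all} its quantifiers can be removed in this way. Their main result has one form for types and one for programs. We give simpler proofs of both, using none of their lemmas.

\subsection{Eliminating Quantifiers from Types}

The theorem on types says that a type $A$ of characteristic $\kappa(A)\leq 1$ converts to a quantifier-free type, which is free of $\mu$ and $\nu$ if $\kappa(A)=0$. The proof in \cite[Sec.~4--5]{PT} represents types as trees, adds trees for sums and fixpoints, and defines four reduction rules. It then needs a termination measure, a case analysis showing that reduction preserves coherence, and a lifting of paths along reductions.

We work from the inside out, one block of quantifiers at a time (Sections \ref{sec:yon}--\ref{sec:elim}). Once its premises are quantifier-free, a block looks like this:
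\[
\forall XY.\ \underline X\To (X\To \underline X)\To(\underline Y\To X\To V)\To Y\To W .
\]
Apart from the underlined occurrences, $X$ is always positive and $Y$ always negative. The first two premises define $X$ as $N=\mu X.1+X$ and the third defines $Y$ as $N\To V$, so the type is $(N\To V)\To W$. Substituting such a definition never changes the sign of an occurrence. The remaining variables can therefore be eliminated in their turn, and this observation is essentially the whole proof (Theorem \ref{thm:elim}).

\subsection{Eliminating Quantifiers from Programs}

The theorem on programs says that the fragment $\F_k$ of System F whose types have characteristic at most $k$ is equivalent to a monomorphic calculus $\M_k$, for $k=0,1$. Programs are compared under the \emph{$\varepsilon$-theory}, which adds naturality rules to $\beta\eta$-equivalence.

\subparagraph*{Normalizing instead of translating}
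In \cite[Sec.~7 and App.~B]{PT} polymorphic programs are translated into monomorphic ones. For this, the elimination of quantifiers has to commute with substitution, which is arranged through uniform reductions and a canonical solution of a 2-SAT instance. We need no such translation (Sections \ref{sec:eps}--\ref{sec:fin}). A single $\varepsilon$-rule shows that instantiation respects isomorphisms, so every instantiation can be made at a monomorphic type, chosen arbitrarily in its isomorphism class. Ordinary $\beta$-normalization then removes the quantifiers (Theorem \ref{thm:equiv}).

\subparagraph*{What is not proved}
In \cite{PT} the monomorphic categories are defined by $\beta\eta$-equivalence and called $\mathbb B$ and $\mu\mathbb B$. The proof there treats them as subcategories of a category of terms modulo $\varepsilon$, and checks only that they are full. What it yields is thus an equivalence with $\M_k$ \emph{modulo $\varepsilon$}, and we prove this for both values of $k$. To return to $\beta\eta$, one needs the $\varepsilon$-theory to add no equations between monomorphic terms. We supply this step for $k=0$. For $k=1$ it is proved neither in \cite{PT} nor here, and we do not know whether it holds.

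\subsection*{Preliminaries and Notations}

Types are built from variables by $\To,\forall,0,1,+,\times,\mu,\nu$, with $X$ positive in $T$ in $\mu X.T$ and $\nu X.T$. A type is \emph{pure} if it uses only $\To$ and $\forall$. We write $\M_1$ for the quantifier-free calculus and $\M_0$ for its part without $\mu,\nu$ (these are $\mathsf{\Lambda p}_{\mu\nu}$ and $\mathsf{\Lambda p}$ in \cite{PT}). The expression $\langle A_i\rangle_i\To B$ abbreviates $A_1\To\dots\To A_n\To B$.

Terms are those of Church-style System F, with typed constants for pairing, $\pi_i$, $\star$, $\iota_i$, $\case$, $\abort$, and
\begin{align*}
&\inn:T[N/X]\To N, && \fold:(T[C/X]\To C)\To N\To C && (N=\mu X.T),\\
&\outt:N\To T[N/X], && \unfold:(C\To T[C/X])\To C\To N && (N=\nu X.T).
\end{align*}
The $\beta\eta$-laws give these types their universal properties in every context, including the uniqueness of $\fold\,f$ and $\unfold\,f$. In an instantiation $uC$ we call $C$ the \emph{witness}. A term is \emph{pure} if it belongs to System F, and \emph{closed} if it has no free term variable.

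Given a variable $X$, let $A[E,F]$ be $A$ with $E$ in place of the negative and $F$ in place of the positive occurrences of $X$, and let $A[E]=A[E,E]$. Terms $g:E'\To E$ and $f:F\To F'$ induce as usual a term $A(g,f):A[E,F]\To A[E',F']$, functorially up to $\beta\eta$. If $A$ is pure, this term is built from $g$ and $f$ by abstractions, applications and instantiations at variables. We write $A(f)$ for the action of $f$ when $X$ has a single sign in $A$, and for $A(f^{-1},f)$ when $f$ is invertible.

\section{Yoneda Type Isomorphisms and the Characteristic}\label{sec:yon}

We use the following two schemas, where $X$ is positive in each $D_i$, and is positive in $B$ in the first and negative in $B$ in the second:
\begin{align}
\forall X.\langle D_i\To X\rangle_i\To B\ &\equiv\ B\big[\{\mu X.\}\textstyle\sum_i D_i\,/X\big],\tag{Y$^+$}\label{Yp}\\
\forall X.\langle X\To D_i\rangle_i\To B\ &\equiv\ B\big[\{\nu X.\}\textstyle\prod_i D_i\,/X\big].\tag{Y$^-$}\label{Ym}
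\end{align}
The binder in braces is omitted if $X$ occurs in no $D_i$.

\begin{definition}\label{def:conv}
For $k=0,1$, let $\equiv_k$ be the least equivalence on types that is compatible with $\To$ and $\forall$ and contains:
\begin{enumerate}
\item $A\To B\To C\equiv B\To A\To C$ and $\forall X.\forall Y.A\equiv\forall Y.\forall X.A$, as well as $A\To\forall X.B\equiv\forall X.A\To B$ and $\forall X.A\equiv A$ for $X$ not free in $A$;
\item $A\To B\To C\equiv (A\times B)\To C$ and $C\equiv 1\To C$, for $A,B,C$ in $\M_k$;
\item the instances of \eqref{Yp} and \eqref{Ym} in which $B$, the $D_i$ and the type replacing $X$ are in $\M_k$.
\end{enumerate}
\end{definition}

Both relations are contained in the relation $\equiv_{\mathsf Y}$ of \cite{PT}, which also has the usual arithmetic laws for $0,1,+,\times,\To$.

From now on bound variables are distinct and vacuous quantifiers are ignored. A pure type reads $\forall\vec X_0.A_1\To\forall \vec X_1.\cdots A_n\To\forall\vec X_n.H$ with $H$ a variable. We call the $A_i$ its \emph{premises} and $H$ its \emph{head}. By the laws in (1) it has a \emph{normal form} $\forall\vec X.\langle A_i\rangle_i\To H$, with the $A_i$ in normal form. Passing to it does not affect the following notions.

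\begin{definition}\label{def:char}
Let $A$ be pure, with a subtype $\forall X.C$. The \emph{sign} of an occurrence of $X$ is its sign in $C$. The occurrence is \emph{modular} if, for some premise $P$ of $C$, it is either the head of $P$ or the only premise of $P$ equal to $X$. We then call $P$ its \emph{clause}.

A \emph{valuation} $s$ gives a sign to each bound variable of $A$. A \emph{pivot} is an occurrence of a bound variable $X$ whose sign is not $s(X)$. The type $A$ is \emph{coherent} if, for some valuation, all pivots are modular and no two have the same clause.

An \emph{alternating cycle} is a cyclic sequence $\alpha_1,\beta_1,\dots,\alpha_n,\beta_n$ of occurrences of bound variables such that $\beta_i$ is modular, $\alpha_i$ is an occurrence of the same variable with the opposite sign, and $\alpha_{i+1}\neq\beta_i$ lies in the clause of $\beta_i$.

The \emph{characteristic} $\kappa(A)$ is $\infty$ if $A$ is not coherent. Otherwise it is $1$ or $0$, according as $A$ has an alternating cycle or not.
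\end{definition}

\begin{remark}
These are the definitions of \cite[Sec.~5]{PT}, stated without trees. A premise consisting of a single variable counts as a clause of its own, as the examples in \cite{PT} require: there $\kappa(\forall X.X\To X)=0$. Treating such premises as sibling leaves can only raise the characteristic, so the next theorem covers that reading too.
\end{remark}

\section{Eliminating Quantifiers}\label{sec:elim}

\begin{theorem}\label{thm:elim}
Let $k\in\{0,1\}$ and let $A$ be a pure type with $\kappa(A)\leq k$. Then $A\equiv_k A^\flat$ for some type $A^\flat$ of $\M_k$. If $A$ is closed and $\kappa(A)=0$, then $A\equiv_{\mathsf Y}0+1+\dots+1$.
\end{theorem}

We first treat a single block of quantifiers. A \emph{system} is a type $\forall\vec X.\langle R_i\rangle_i\To B$ with a quantifier-free matrix, together with a sign $s(X)$ for each $X\in\vec X$, such that:
\begin{itemize}
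\item each $R_i$ is either $D_i\To\underline X$ with $s(X)=+$, or $\underline X\To D_i$ with $s(X)=-$, for some $X\in\vec X$; we call $R_i$ a clause of $X$ and $D_i$ its \emph{body};
\item every occurrence of an $X\in\vec X$ which is not underlined has sign $s(X)$ in the matrix.
\end{itemize}
Its \emph{graph} has vertices $\vec X$, and an edge $X\to Y$ when $Y$ occurs in the body of a clause of $X$.

\begin{lemma}\label{lem:sys}
Let $A=\forall\vec X.\langle R_i\rangle_i\To B$ be a system whose matrix is in $\M_k$. If $k=0$, suppose that its graph is acyclic. Then $A\equiv_k B\theta$, where $\theta$ replaces $\vec X$ by types of $\M_k$ whose free variables occur in the $R_i$. A variable that is free in $B\theta$ with a given sign is free in $A$ with that sign.
\end{lemma}
\begin{proof}
By induction on the length of $\vec X$, the empty case being trivial. Choose $X\in\vec X$, with no outgoing edge if $k=0$. Move $\forall X$ innermost and the clauses of $X$ to the front, and let $B'$ be the rest of the matrix.

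The bodies $D_i$ of these clauses stand at places of sign $s(X)$. So $X$ is positive in each of them, and it has sign $s(X)$ in $B'$. Hence \eqref{Yp} or \eqref{Ym} applies. It deletes $\forall X$ and its clauses and leaves $B'[S/X]$, where $S$ is $\{\mu X.\}\sum_iD_i$ or $\{\nu X.\}\prod_iD_i$.

Each $D_i$ stands positively in $S$, and $S$ is inserted at places of sign $s(X)$. Thus every copy of $D_i$ stands at a place of the same sign as the original, and no occurrence of a variable changes sign. The result is therefore a system over the remaining variables. If $k=0$, these $D_i$ contain no variable of $\vec X$, so $S$ is in $\M_0$ and the graph merely loses the vertex $X$. We conclude by the induction hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:elim}]
Let $A=\forall\vec X.\langle A_i\rangle_i\To H$ be in normal form. By induction on its size we construct $A^\flat$ with two further properties:
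\begin{enumerate}
\item[(a)] a variable that is free in $A^\flat$ with a given sign is free in $A$ with that sign;
\item[(b)] if $H$ is free in $A$ and occurs only as its head, then $A^\flat=D\To H$ with $H$ not in $D$.
\end{enumerate}
Fix a valuation $s$ showing that $A$ is coherent. Each $A_i$ contains at most one pivot of the variables $\vec X$, so there are three cases.
\begin{itemize}
\item There is no such pivot. We replace $A_i$ by $A_i^\flat$.
\item The pivot $X$ is the head of $A_i$, so $s(X)=+$. Rename this occurrence to a fresh variable, apply the induction hypothesis, and rename it back. By (b) we obtain $A_i\equiv_k D_i\To\underline X$.
\item The pivot $X$ is a premise of $A_i$, so $s(X)=-$. Then $A_i\equiv_k X\To A_i'$, where $A_i'$ is $A_i$ without this premise. We replace $A_i$ by $\underline X\To (A_i')^\flat$.
\end{itemize}
The induction hypothesis applies in each case, because the variables bound in the smaller type have the same modular occurrences and clauses as in $A$.

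Move the premises of the first kind to the end and collect them in one product $D_0$. The three smaller types contain no pivot of $\vec X$, and $H$ is not a pivot, since it is not modular. By (a), we have therefore obtained a system, with $B=D_0\To H$.

Again by (a), an edge $X\to Y$ of its graph comes from a non-pivot occurrence of $Y$ in the clause of a pivot of $X$ in $A$. A pivot and a non-pivot occurrence of the same variable have opposite signs. So a cycle in the graph gives an alternating cycle in $A$, and the graph is acyclic if $k=0$. Lemma \ref{lem:sys} now gives $A^\flat=D_0\theta\To H\theta$, satisfying (a) and (b).

Finally, if $A$ is closed then so is $A^\flat$, by (a). The arithmetic laws evaluate any closed type of $\M_0$ to a finite sum of copies of $1$.
\end{proof}

\section{The $\varepsilon$-Theory}\label{sec:eps}

The \emph{$\varepsilon$-theory} is the least congruence on terms that is stable under substitution and closed under the $\beta\eta$-laws and the $\varepsilon$-rules \cite[Sec.~6]{PT}. We write it $\simeq$. We use only the rules for a single clause, which hold in any context and for any $v:E\To F$ and any $T$ positive in $X$:
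\begin{itemize}
\item[($\varepsilon^+$)] if $u:\forall X.(T\To X)\To B$ with $X$ positive in $B$, and $v\circ e\simeq f\circ T(v)$, then $B(v)(uEe)\simeq uFf$;
\item[($\varepsilon^-$)] if $u:\forall X.(X\To T)\To B$ with $X$ negative in $B$, and $T(v)\circ e\simeq f\circ v$, then $B(v)(uFf)\simeq uEe$.
\end{itemize}
In \cite{PT} the theory is generated within a subsystem whose quantifiers all have Yoneda form. Up to moving premises and quantifiers, the derivations needed for Theorem \ref{thm:equiv} use only such quantifiers, so they can also be read there.

The simplest case of ($\varepsilon^+$) already makes every term dinatural.

\begin{lemma}\label{lem:dinat}
Let $\Gamma\vdash t:A$ with $X$ not free in $\Gamma$, and let $v:E\To F$. Then
\[A(\id,v)\,t[E/X]\ \simeq\ A(v,\id)\,t[F/X].\]
In particular:
\begin{enumerate}
\item[i.] if $u:\forall X.A$ and $v$ is invertible, then $A(v)(uE)\simeq uF$;
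\item[ii.] if $t:T\To T'$ with $X$ positive in $T$ and $T'$, then $T'(v)\circ t[E/X]\simeq t[F/X]\circ T(v)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume that $X$ is not free in $E,F$. Consider
\[
r=\Lambda X.\lambda g.\lambda f.\,A(g,f)\,t\ :\ \forall X.(E\To X)\To(X\To F)\To A[E,F].
\]
Rule ($\varepsilon^+$) with $T=E$ and $B=(X\To F)\To A[E,F]$ gives $B(v)(rE\,\id)\simeq rFv$. Applying both sides to $\id_F$ gives $rE\,\id\,v\simeq rF\,v\,\id$, which is the claim. For i., take $t=uX$ and apply $A(v^{-1},\id)$ to both sides. Item ii.\ is the case $A=T\To T'$.
\end{proof}

\begin{definition}
A term is \emph{$k$-predicative} if all its witnesses, and the types of all its constants, belong to $\M_k$.
\end{definition}

\begin{lemma}\label{lem:yon}
The schemas \eqref{Yp} and \eqref{Ym} are isomorphisms modulo $\simeq$, whether or not a vacuous binder is kept. If $A\equiv_k A'$, then there are mutually inverse closed $k$-predicative terms between $A$ and $A'$.
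\end{lemma}
\begin{proof}
The universal property of sums merges the clauses of \eqref{Yp} into one clause $T\To X$, with $T=\sum_iD_i$. With $N=\mu X.T$, the two maps are
\[
u\mapsto uN\,\inn,\qquad\qquad b\mapsto\Lambda X.\lambda f.\,B(\fold\,f)\,b .
\]
They are inverse because $\fold\,\inn\simeq\id$ and because, by ($\varepsilon^+$), $B(\fold\,f)(uN\,\inn)\simeq uXf$. For \eqref{Ym}, use $T=\prod_iD_i$, $N=\nu X.T$, $\outt$, $\unfold$ and ($\varepsilon^-$) in the same way. If the binder is omitted, use $T$, $\id$ and $f$ in place of $N$, $\inn$ or $\outt$, and $\fold\,f$ or $\unfold\,f$.

These terms are $k$-predicative in case (3) of Definition \ref{def:conv}, and so are the currying maps in case (2). A vacuous quantifier is removed by $u\mapsto u1$ and restored by $a\mapsto\Lambda X.a$; here $uX\simeq u1$ by Lemma \ref{lem:dinat} for the map $X\To1$. The other laws in (1), and compatibility with $\To$ and $\forall$, need no constants and only variables as witnesses.
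\end{proof}

\section{System F with Finite Characteristic}\label{sec:fin}

Let $\F_k$ be the fragment of System F in which all types, including witnesses, have characteristic at most $k$. For a calculus $\mathsf S$, the category $\CC_\varepsilon(\mathsf S)$ has the types of $\mathsf S$ as objects, and the closed terms $A\To B$ of $\mathsf S$ modulo $\simeq$ as arrows. We define $\CC_{\beta\eta}(\mathsf S)$ likewise. The free bicartesian closed category on the type variables is $\mathbb B=\CC_{\beta\eta}(\M_0)$.

\begin{theorem}\label{thm:equiv}
For $k=0,1$, the categories $\CC_\varepsilon(\F_k)$ and $\CC_\varepsilon(\M_k)$ are equivalent. Moreover $\CC_\varepsilon(\M_0)=\mathbb B$.
\end{theorem}

\subsection{From Monomorphic to Pure Terms}

The equivalence will be given by the usual encoding $A\mapsto A^\sharp$. It fixes variables, commutes with $\To$ and $\forall$, and replaces each other constructor by its pure counterpart:
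\begin{align*}
\tilde 0&=\forall X.X, & A\mathbin{\tilde+}B&=\forall X.(A\To X)\To(B\To X)\To X,\\
\tilde 1&=\forall X.X\To X, & A\mathbin{\tilde\times}B&=\forall X.(A\To B\To X)\To X,\\
\tilde\mu X.T&=\forall X.(T\To X)\To X, & \tilde\nu X.T&=\forall Y.(\forall X.X\To(X\To T)\To Y)\To Y .
\end{align*}
It preserves signs and commutes with substitution.

\begin{lemma}\label{lem:clos}
The types of $\F_k$ are closed under subtypes, $\To$ and substitution. They include $M^\sharp$ for every type $M$ of $\M_k$.
\end{lemma}
\begin{proof}
The sign, modularity and clause of an occurrence of $X$ depend only on the subtype $\forall X.C$. This gives closure under subtypes and $\To$. In $A[B/Y]$, the occurrences of variables bound in $A$ keep these data, while the clauses of a variable bound in a copy of $B$ lie inside that copy. So valuations can be juxtaposed, and an alternating cycle either stays in one copy of $B$ or comes from $A$.

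In $\tilde0$, $\tilde1$, $U\mathbin{\tilde+}V$ and $U\mathbin{\tilde\times}V$, with $U,V$ variables, take $s(X)=+$. The only positive occurrence of $X$ is the head, which is not modular and lies in no clause. Hence $\kappa=0$. If $T$ is coherent, extend its valuation to $\tilde\mu X.T$ by $s(X)=+$, and to $\tilde\nu X.T$ by $s(Y)=+$ and $s(X)=-$. Each new variable has exactly one pivot, which is modular and has a clause of its own. The last claim follows by induction on $M$.
\end{proof}

The next lemma is the familiar soundness of the encoding. It is checked in Appendix \ref{app:enc}.

\begin{lemma}\label{lem:enc}
There are isomorphisms $c_A:A\To A^\sharp$ such that:
\begin{enumerate}
\item[i.] $c_A\simeq\id$ if $A$ is pure;
\item[ii.] $c_A$ and $c_A^{-1}$ are $k$-predicative if $A$ is in $\M_k$;
\item[iii.] if $t:A\To B$ is closed and $k$-predicative, then $c_B\circ t\circ c_A^{-1}$ is $\varepsilon$-equivalent to a closed pure term whose witnesses are in $\F_k$.
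\end{enumerate}
\end{lemma}

\subsection{From Pure to Monomorphic Terms}

For each type $D$ of $\F_k$, Theorem \ref{thm:elim} and Lemma \ref{lem:yon} give an isomorphism $d_D:D\To D^\flat$, with $d_D$ and $d_D^{-1}$ both $k$-predicative. The choices made for different $D$ need not be related in any way.

\begin{lemma}\label{lem:pred}
Every term of $\F_k$ is $\varepsilon$-equivalent to a $k$-predicative term.
\end{lemma}
\begin{proof}
Replace each instantiation $uD$, where $u:\forall X.A$, by $A(d_D^{-1})(uD^\flat)$. The two are equivalent by Lemma \ref{lem:dinat}.i. Since $A$ is pure, $A(d_D^{-1})$ is $k$-predicative.
\end{proof}

We now use the normalization theorem \cite[Ch.~14]{GLT}: $\beta$-reduction of terms of System F terminates. It applies to our terms if constants are left inert. Indeed, encoding all types by $\sharp$ and replacing a constant of type $A$ by $zA^\sharp$, for a variable $z:\forall X.X$, maps $\beta$-steps to $\beta$-steps.

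\begin{lemma}\label{lem:nf}
\begin{enumerate}
\item[i.] A closed $k$-predicative term whose type is in $\M_k$ reduces to a term of $\M_k$.
\item[ii.] A closed pure term whose type and witnesses are in $\F_k$ reduces to a term of $\F_k$.
\end{enumerate}
\end{lemma}
\begin{proof}
The types of $\M_k$ and of $\F_k$ are closed under substitution, so reduction preserves the hypotheses. We may thus argue by induction on a normal term, allowing a context with types in the same class. For an abstraction, pass to its body. Any other normal term is a variable or a constant applied to terms and witnesses. In case i.\ the type of this variable or constant is in $\M_k$, so there are no witnesses and the arguments have types in $\M_k$. In case ii.\ all the types along the application are in $\F_k$, by Lemma \ref{lem:clos}.
\end{proof}

\subsection{The Equivalence}

\begin{proof}[Proof of Theorem \ref{thm:equiv}]
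Define $G:\CC_\varepsilon(\M_k)\to\CC_\varepsilon(\F_k)$ by $G(M)=M^\sharp$ and, for $m:M\To N$, by $G(m)=c_N\circ m\circ c_M^{-1}$. This is an arrow of $\CC_\varepsilon(\F_k)$ by Lemmas \ref{lem:clos}, \ref{lem:enc}.iii and \ref{lem:nf}.ii. Being a conjugation, $G$ is a faithful functor.

The same lemmas apply to $d_A$ and $d_A^{-1}$, for any type $A$ of $\F_k$. They give an isomorphism between $A^\sharp=A$ and $G(A^\flat)$ in $\CC_\varepsilon(\F_k)$. So $G$ is essentially surjective.

Let $t:M^\sharp\To N^\sharp$ be a closed term of $\F_k$. By Lemmas \ref{lem:pred} and \ref{lem:enc}.ii, $c_N^{-1}\circ t\circ c_M$ is equivalent to a $k$-predicative term. By Lemma \ref{lem:nf}.i this reduces to a term $m$ of $\M_k$, and $G(m)\simeq t$. So $G$ is full, and is an equivalence.

For the last claim we quote two facts. First, $\iota_1\star\not\simeq\iota_2\star$ at type $1+1$. This is because the $\beta\eta$-laws and the $\varepsilon$-rules hold in relationally parametric models, and non-trivial such models exist \cite{BFSS,PA,Has}. Second, by Scherer's theorem \cite[Cor.~6]{Sch}, if two terms of $\M_0$ are not $\beta\eta$-equivalent, then some substitution of closed types and some context send one to $\iota_1\star$ and the other to $\iota_2\star$, up to $\beta$. Such terms therefore cannot be $\varepsilon$-equivalent.
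\end{proof}

\begin{corollary}
The $\varepsilon$-theory is decidable on $\F_0$.
\end{corollary}
\begin{proof}
Given two terms, abstract their free variables, so that they are closed and of some type $A$. Apply Lemma \ref{lem:pred}, apply $d_A$, and normalize. This effectively produces two terms of $\M_0$, and $\beta\eta$-equivalence in $\M_0$ is decidable \cite[Cor.~7]{Sch}.
\end{proof}

\section{Conclusion}

\subparagraph*{Related Work}
The characteristic, the two theorems and the idea of obtaining the equivalence by conjugation in a common calculus are due to Pistone and Tranchini \cite{PT}. Lemmas \ref{lem:yon}, \ref{lem:clos} and \ref{lem:enc} have counterparts in their paper. What differs is the sign argument of Section \ref{sec:elim}, and the use of Lemmas \ref{lem:dinat}, \ref{lem:pred} and \ref{lem:nf} in place of a translation of programs.

The Yoneda lemma for initial algebras is from Uustalu \cite{Uus}. Bernardy, Jansson and Claessen \cite{BJC} group premises into an algebra in order to test polymorphic functions at a single instance. Solving for one variable at a time, as in Lemma \ref{lem:sys}, goes back to Beki\'c \cite{Bek}. Dinaturality as a principle for System F comes from \cite{BFSS}, and Lemma \ref{lem:dinat} is a syntactic form of a standard use of the Yoneda lemma with ends. The isomorphisms $c_A$ are classical in parametric models \cite{PA,Has}. The closest precedent for Lemma \ref{lem:pred} is \cite{PTP}, where naturality is used to make the witnesses of encoded connectives atomic, following Ferreira and Ferreira \cite{FF}.

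\subparagraph*{Future Work}
By Theorem \ref{thm:equiv}, the encoding is a full and essentially surjective functor from $\mu\mathbb B=\CC_{\beta\eta}(\M_1)$ to $\CC_\varepsilon(\F_1)$, and it identifies exactly the $\varepsilon$-equivalent terms. It remains to decide whether it is faithful for the $\varepsilon$-theory of \cite{PT}. By Lemma \ref{lem:dinat}, this would require every term of $\M_1$ to be dinatural already modulo $\beta\eta$. For simple types this is proved using normal forms \cite{GSS}, but a $\fold$ at an arbitrary type breaks the subformula property on which that argument rests.

\appendix
\section{The Encoding of Monomorphic Terms}\label{app:enc}

We prove Lemma \ref{lem:enc}. For each type constructor $\diamond$, Lemma \ref{lem:yon} gives an isomorphism $e$ from $\diamond(\vec A)$ to $\tilde\diamond(\vec A)$. For $\To$ and $\forall$ it is the identity. For $0,1,+,\times,\mu$ it is \eqref{Yp} with $B=X$, up to currying. For $N=\nu X.T$, \eqref{Ym} turns $\tilde\nu X.T$ into $\forall Y.(N\To Y)\To Y$, and \eqref{Yp} turns this into $N$. Put
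\[
c_X=\id,\qquad c_{\diamond(\vec A)}=\tilde\diamond(c_{\vec A})\circ e,
\]
where $\tilde\diamond(c_{\vec A})$ lifts the isomorphisms $c_{\vec A}$ through the $\To$ and $\forall$ that make up $\tilde\diamond$. Claims i.\ and ii.\ are immediate. Since $e$ commutes with substitution and the lifting is functorial, an induction on $A$ gives
\begin{equation}\label{eq:sub}
c_{A[C/X]}\simeq A^\sharp(c_C)\circ c_A[C/X].
\end{equation}

Write $\hat z=c_Az$ for any $z:A$. For iii., we show by induction on a $k$-predicative term $t$ that $\hat t$ is equivalent to a pure term in the $\hat x$, for $x$ free in $t$, whose witnesses are encodings of types of $\M_k$. This suffices, by Lemma \ref{lem:clos}. Variables, abstractions and applications are immediate, because $c_{A\To B}h\simeq c_B\circ h\circ c_A^{-1}$ and $c_{\forall X.A}u\simeq\Lambda X.c_A(uX)$. For $u:\forall X.A$, equation \eqref{eq:sub} and Lemma \ref{lem:dinat}.i give
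\[
\widehat{uC}\simeq A^\sharp(c_C)(\hat uC)\simeq\hat uC^\sharp .
\]
It remains to treat the constants, which we may take to be fully applied.

\paragraph{Sums and products.}
Unfolding the definition gives $c_0z\simeq\Lambda X.\abort\,z$, $c_1z\simeq\Lambda X.\lambda x.x$, and
\[
c_{A_1\times A_2}z\simeq\Lambda X.\lambda f.f\,\widehat{\pi_1z}\,\widehat{\pi_2z},\qquad
c_{A_1+A_2}z\simeq\Lambda X.\lambda f_1f_2.\case\,(f_1\circ c_{A_1})(f_2\circ c_{A_2})\,z .
\]
With $C$ the result type, the $\beta\eta$-laws then give
\begin{align*}
\hat\star&\simeq\Lambda X.\lambda x.x, & \widehat{\abort\,z}&\simeq\hat zC^\sharp,\\
\widehat{\langle a,b\rangle}&\simeq\Lambda X.\lambda f.f\hat a\hat b, & \widehat{\pi_iz}&\simeq\hat zC^\sharp(\lambda x_1x_2.x_i),\\
\widehat{\iota_ia}&\simeq\Lambda X.\lambda f_1f_2.f_i\hat a, & \widehat{\case\,f_1f_2z}&\simeq\hat zC^\sharp\hat f_1\hat f_2 .
\end{align*}

\paragraph{Least fixpoints.}
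For $N=\mu X.T$ we have $c_Nz\simeq\Lambda X.\lambda f.\fold\,(f\circ c_T)\,z$. For any $\phi:C^\sharp\To E$, Lemma \ref{lem:dinat}.ii and \eqref{eq:sub} give
\begin{equation}\label{eq:nat}
c_T[E/X]\circ T(\phi\circ c_C)\simeq T^\sharp(\phi)\circ c_{T[C]} .
\end{equation}
Take $C=N$ and $\phi=\lambda u.uXf$, so that $\phi\circ c_N\simeq\fold\,(f\circ c_T)$. The $\beta$-law of $\fold$ and \eqref{eq:nat} give
\[
\widehat{\inn\,w}\simeq\Lambda X.\lambda f.\,f\big(T^\sharp(\lambda u.uXf)\,\hat w\big).
\]
Now let $f:T[C]\To C$ and take $\phi=\id$. By \eqref{eq:nat}, $c_C$ is an algebra morphism from $f$ to $\hat f\circ c_T[C^\sharp/X]$. By the uniqueness of $\fold$,
\[
\widehat{\fold\,f\,z}\simeq\fold\,(\hat f\circ c_T[C^\sharp/X])\,z\simeq\hat zC^\sharp\hat f .
\]

\paragraph{Greatest fixpoints.}
Let $N=\nu X.T$ and $\pack_C\,x\,f=\Lambda Y.\lambda g.gCxf$. Then $c_Nz\simeq\pack_N\,z\,o$, where $o=c_T[N/X]\circ\outt$. Rule ($\varepsilon^-$), applied to $g$ with its premises exchanged, says that $\pack_E\,x\,e\simeq\pack_F\,(vx)\,f$ for every morphism $v:(E,e)\to(F,f)$ of $T^\sharp$-coalgebras.

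Given $f:C\To T[C]$, the coalgebra $(C,c_T[C/X]\circ f)$ has two such morphisms. One is $\unfold\,f$, to $(N,o)$, by Lemma \ref{lem:dinat}.ii. The other is $c_C$, to $(C^\sharp,\hat f)$, by \eqref{eq:sub}. Hence
\[
\widehat{\unfold\,f\,x}\simeq\pack_{C^\sharp}\,\hat x\,\hat f .
\]
Finally,
\[
\widehat{\outt\,z}\simeq\hat z\;T[N]^\sharp\,\big(\Lambda X.\lambda xf.\,T^\sharp(\lambda y.\pack_X\,y\,f)(fx)\big),
\]
because the right-hand side reduces to $T^\sharp(c_N)(oz)$, which is $c_{T[N]}(\outt\,z)$ by \eqref{eq:sub}. \qed

\end{document}
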